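\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\parskip=\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Confining harmonic potentials and the growth threshold\\ in the Ehlers--Kundt problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ehlers--Kundt conjecture asserts that a geodesically complete
Ricci-flat pp-wave is a plane wave. It is true for profiles of
polynomial growth (Flores and S\'anchez) and false in general (Cairo).
In this paper we determine, in every dimension, exactly which growth
conditions make it true: no bound weaker than a polynomial one does.
We obtain this from a stronger dynamical result. There are harmonic
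functions on $\R^n$, $n\ge2$, of arbitrarily slow superpolynomial
growth, for which every solution of Newton's equation is bounded for
all time. In the plane this property is generic, and in our examples it
survives the addition of any stationary potential and magnetic field of
tempered growth. The construction starts from a separable potential with a
symmetry that preserves a Lagrangian only up to a total time derivative.
\end{abstract}

\section{Introduction and outline}

A \emph{pp-wave} is the space $\R^{n+2}$, $n\ge2$, with a Lorentzian metric
\begin{equation}\label{eq:pp}
g=|dx|^2+2\,du\,dv-2V(x,u)\,du^2,\qquad x\in\R^n,
\end{equation}
where the \emph{profile} $V$ is smooth. It is Ricci-flat if and only if
$V$ is harmonic in $x$, and it is a \emph{plane wave} if $V$ is a
polynomial of degree at most two in $x$. In 1962 Ehlers and
Kundt~\cite{EK} conjectured, for $n=2$, that plane waves are the only
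geodesically complete Ricci-flat pp-waves. Since the geodesic equations
reduce to $\ddot x=-\nabla V(x,t)$, this is a question about a
Newtonian particle in a force field without sources.

Flores and S\'anchez~\cite{FS} proved the conjecture for polynomially
bounded profiles. Recently Cairo~\cite{Cairo} showed that it is false
without a growth hypothesis: there are complete non-plane waves whose
profile is the real part of an entire function, and these are abundant
enough to include universal profiles in the sense of Birkhoff. (For
distributional profiles see~\cite{FGS}.) Two kinds of hypothesis may be
used to repair the conjecture. The effect of a causality condition is
understood: a distinguishing Ricci-flat pp-wave on $\R^4$ is a plane
wave~\cite{Cairo2}, see also~\cite{CFH}. Here we settle the question of
\emph{which growth conditions make the conjecture true}. To our
knowledge it was undecided even whether finite order, or order zero, is
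enough.

\paragraph{Confining potentials.}
We call a potential $V:\R^n\to\R$ \emph{confining} if, for every compact
set of initial positions and velocities, the corresponding solutions of
$\ddot x=-\nabla V(x)$ exist for all $t\in\R$ and remain in one bounded
set. This is much stronger than completeness. A non-constant harmonic
function has no local minimum, and all components of its sublevel sets
are unbounded, so conservation of energy cannot confine a single
trajectory. This is the observation behind Earnshaw's theorem.
Nevertheless the following holds. By a \emph{growth function} we mean a
non-decreasing function $M:[0,\infty)\to(0,\infty)$, and we call it
\emph{superpolynomial} if $M(r)/r^m\to\infty$ as $r\to\infty$ for every $m$.

\begin{theorem}[Confinement without sources]\label{thm:conf}
Let $n\ge2$ and let $M$ be a superpolynomial growth function. There is a
confining harmonic function $V$ on $\R^n$ such that $|V(x)|\le M(|x|)$
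for all $x$.
\end{theorem}

We say that a profile has \emph{growth at most $M$} if for every compact
interval $J$ there is a constant $C$ with $|V(x,u)|\le CM(|x|)$ on
$\R^n\times J$.

\begin{theorem}[The growth threshold]\label{thm:growth}
Let $n\ge2$ and let $M$ be a growth function. The following are equivalent:
\begin{enumerate}
\item[(i)] every geodesically complete Ricci-flat pp-wave on $\R^{n+2}$
whose profile has growth at most $M$ is a plane wave;
\item[(ii)] $\displaystyle\liminf_{r\to\infty}\ \log M(r)/\log r<\infty$.
\end{enumerate}
If (ii) fails, there is a counterexample to (i) whose profile is
independent of $u$, and in which $x$ is bounded along every geodesic
that does not lie in a wave front $u=\mathrm{const}$.
\end{theorem}

The existence of complete non-plane waves is due to Cairo, and the
implication from (ii) to (i) is, for $n=2$, the theorem of Flores and
S\'anchez. Our contribution is the optimal growth bound and the
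confinement for all time. We also prove that confinement in the plane
can be made stable under large perturbations (Theorem~\ref{thm:stable})
and that it is generic (Theorem~\ref{thm:generic}).

\paragraph{Relation to Routhian reduction.}
The starting point is a separable harmonic potential, whose reduction
resembles that of Langerock, Cantrijn and
Vankerschaver~\cite{LCV}. They identify Routh's procedure with
symplectic reduction, which makes it available when the Lagrangian is
only \emph{quasi-invariant}, i.e.\ invariant up to a total derivative
$df/dt$. The conserved momentum is then shifted by $f$. Our separation constant
can be read as such a momentum, and it need not vanish on a particle at rest. The
centrifugal term in the Routhian can therefore stabilize an oscillation
which periodically comes to rest, even in a harmonic potential. By a
conformal map we inflate a small neighbourhood of the rest point and
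insert there a critical point of arbitrarily high order. This gives a
polynomial potential in which all slow particles starting near the
critical point are trapped. Rescaled copies of such traps are then added.

The rescaling that makes a trap small compared with $M$ also speeds up
the motion in it without bound. A trap that only delays particles for a
fixed finite time would thus be of no use, and we rely on invariant tori
to hold them forever.

Several ingredients have precedents. Separable harmonic potentials are
used for electrostatic ion traps~\cite{GS,Makarov}, and we claim no
originality for the model of section~\ref{sec:model}. Invariant tori are
a standard tool for proving boundedness of all solutions, see for
instance~\cite{DZ}. A cavity that returns every incoming particle is
familiar from mushroom billiards~\cite{Bun}.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} collects the reduction of the geodesic
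equations, the polynomial case and the form of KAM theory that we need.
In section~\ref{sec:model} we reduce an integrable harmonic potential and
extract a barrier from it. In section~\ref{sec:conf} we build the traps
and prove the theorems. Section~\ref{sec:exam} contains some examples.

\section{Geodesics and Newtonian trajectories}\label{sec:prelim}

The material in this section is known or follows by standard arguments.

\subsection{Reduction of the geodesic flow}

\paragraph{Notations.}
Given a smooth function $V$ and a smooth vector field $A$ on $\R^n$,
possibly depending on time, a \emph{trajectory of $(V,A)$} is a maximal
solution of the Euler--Lagrange equations of
\[
L=\tfrac12|\dot x|^2+A\cdot\dot x-V .
\]
We omit $A$ when it vanishes. If $V$ and $A$ are independent of time, the
energy $E=\frac12|\dot x|^2+V$ is conserved, so a trajectory that stays
in a compact set is defined on all of $\R$. The word \emph{confining} is
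used for pairs $(V,A)$ as for potentials. For $R,\Lambda>0$ we put
\begin{equation}\label{eq:scale}
V^{R,\Lambda}(x)=\Lambda^{-1}V(Rx),\qquad
A^{R,\Lambda}(x)=\Lambda^{-1/2}A(Rx).
\end{equation}
Then $x(t)$ is a trajectory of $(V,A)$ if and only if
$R^{-1}x(R\Lambda^{-1/2}t)$ is a trajectory of
$(V^{R,\Lambda},A^{R,\Lambda})$. Positions are divided by $R$ and
velocities by $\Lambda^{1/2}$.

We write $\|\cdot\|_{C^\ell(X)}$ for the supremum over $X$ of all
derivatives of order at most $\ell$. The plane is identified with $\C$,
and $D$ is the closed unit disc.

\paragraph{The null cyclic coordinate.}
The coordinate $v$ is cyclic for the geodesic Lagrangian
of~(\ref{eq:pp}). Its momentum cannot be solved for $\dot v$, but
symplectic reduction does not require this. The outcome goes back to
Eisenhart~\cite{Eis}, see also~\cite{FS}.

\begin{lemma}\label{lem:reduction}
The metric~(\ref{eq:pp}) is geodesically complete if and only if all
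trajectories of $V(x,t)$ are defined on $\R$. A geodesic on which $u$ is
not constant can be parametrized by $u$, and $x(u)$ is then a trajectory.
\end{lemma}
\begin{proof}
The geodesic Hamiltonian is $\frac12|p|^2+p_up_v+p_v^2V$, and
$\dot u=p_v$ is constant. If $p_v=0$, then $x$ is an affine function of
the parameter. Otherwise we can reparametrize so that $p_v=1$ and $u=t$,
and then $\ddot x=-\nabla V(x,t)$. In both cases $p_u$ and $v$ follow by
quadratures, on the whole interval on which $x$ is defined.
\end{proof}

We remark that being a plane wave is an isometry invariant
of~(\ref{eq:pp}). The curvature components $R_{iuju}$ are, up to sign,
the entries of the Hessian of $V$ in $x$. If this Hessian is not
identically zero, every parallel null vector field is a multiple of
$\partial_v$, since it is annihilated by the curvature. The third
$x$-derivatives of $V$ vanish exactly when the curvature is parallel
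along $\partial_v^\perp$.

\subsection{Polynomial profiles}

For $n=2$ the next lemma is proved in~\cite{FS}. We give a virial
argument that covers all $n$.

\begin{lemma}\label{lem:poly}
Let $V(x,t)$ be smooth, and suppose that the functions $V(\cdot,t)$ are
harmonic polynomials whose degrees have a finite maximum $d\ge3$. Then
some trajectory is not defined on all of $\R$.
\end{lemma}
\begin{proof}
We may assume that $V(\cdot,0)$ has degree $d$. Its homogeneous part of
degree $d$ has mean zero on the unit sphere, so it takes a value $-2c^2$,
$c>0$, at some unit vector $e$. The coefficients of $V$ are smooth in
$t$. Hence, for $0\le t\le1$ and $r=|x|\ge1$,
\[
|\partial_tV|\le Cr^d,\qquad |x\cdot\nabla V-d\,V|\le Cr^{d-1}.
\]
For large $R$, consider the trajectory with $x(0)=Re$, with $\dot x(0)$ a
positive multiple of $e$, and with $E(0)=0$. The quantity
$y=\dot r^2/r^d$ satisfies $y(0)\to4c^2$ as $R\to\infty$. Let
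$[0,t_1)\subset[0,1]$ be the largest interval on which the trajectory
exists and $\dot r>cr^{d/2}$. On this interval
\[
|E|\le C\int r^d\,dt\le\frac Cc\int r^{d/2}\,dr\le C_1r^{d/2+1},
\]
and, because $d/2+1\le d-1/2$,
\[
r\ddot r=|\dot x|^2-\dot r^2-x\cdot\nabla V
\ge d\left(\tfrac12|\dot x|^2-E\right)-Cr^{d-1}
\ge\tfrac d2\dot r^2-C_2r^{d-1/2}.
\]
The constants do not depend on $R$. It follows that
$dy/dr\ge-2C_2r^{-3/2}$, so that $y\ge y(0)-4C_2R^{-1/2}\ge2c^2$ for
large $R$. Moreover $t_1\le c^{-1}\int_R^\infty r^{-d/2}dr<1$ for large
$R$. If the trajectory were defined at $t_1$, the interval could be
extended, which is impossible.
\end{proof}

\subsection{Stability of invariant tori}

We shall use the classical theorem on perpetual stability for two degrees
of freedom (\cite{Arnold,Moser}; see~\cite[\S6.3]{AKN}).

\begin{theorem}[Arnold, Moser]\label{thm:kam}
There is an integer $\ell\ge2$ with the following property. Let $h(I)$ be
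a real analytic Hamiltonian in action-angle variables, defined near the
torus $T=\{I^*\}\times\mathbb T^2$, with frequencies $\omega=\nabla h$.
Assume that $\omega_1(I^*)\ne0$ and that $\omega_2/\omega_1$ has non-zero
derivative at $I^*$ along the curve $h=h(I^*)$. For every sufficiently
small neighbourhood $\U$ of $T$ there are a neighbourhood $\U'\subset\U$
of $T$ and a number $\e'>0$ such that, for every smooth Hamiltonian $H$
with $\|H-h\|_{C^\ell(\U)}<\e'$, each integral curve of $H$ that meets
$\U'$ remains in $\U$ for all positive and negative times.
\end{theorem}

In this finitely differentiable form the theorem follows from Moser's
invariant curve theorem. On each energy level close to $h(I^*)$ the
return map is an exact area preserving perturbation of a fixed twist map,
and its invariant curves on either side of $T$ enclose the motion. The
integer $\ell$ is fixed from now on.

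\section{Routhian reduction of a harmonic potential}\label{sec:model}

In this section $w=re^{i\theta}$ ranges over the half-plane
$|\theta|<\pi/2$. We consider the harmonic potential
\[
V_0=\re F_0=\log r-\frac{\cos2\theta}{r^2}-\frac12,\qquad
F_0(w)=\log w-\frac1{w^2}-\frac12 .
\]

\subsection{The momentum and the Routhian}

The angle $\theta$ is not cyclic for
$L_0=\frac12(\dot r^2+r^2\dot\theta^2)-V_0$. However, under the variation
$\delta r=0$, $\delta\theta=r^2\dot\theta=p_\theta$ the Lagrangian changes
by $df/dt$, with $f=\frac12p_\theta^2+\cos2\theta$. The shifted momentum
$p_\theta\,\delta\theta-f$ and the Hamiltonian are
\[
K=\tfrac12p_\theta^2-\cos2\theta,\qquad
H_0=\tfrac12p_r^2+\frac K{r^2}+\log r-\frac12 .
\]
This symmetry depends on the velocities, so it is not literally of the
type treated in~\cite{LCV}, but the same principle applies. The functions
$K$ and $H_0$ visibly commute, and the flow of $K$ is periodic for
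$|K|<1$. Symplectic reduction at $K=k$ gives the system with Routhian
\[
\mathcal R^k=\tfrac12\dot r^2-\frac k{r^2}-\log r+\frac12 .
\]
For $k>0$ its potential has a strict minimum at $r^2=2k$. For $k=1/2$
this minimum corresponds to an oscillation of energy zero along the unit
circle, which comes to rest at
\[
a=e^{-i\pi/3}
\]
and at $\bar a$. We now describe the tori around this oscillation.

Put $\kappa(r)=r^2(\frac12-\log r)$. This function increases from $0$ to
$\frac12$ on $(0,1]$ and decreases to $-\infty$ on $[1,\infty)$. We have
\begin{equation}\label{eq:sep}
r^2V_0=-\cos2\theta-\kappa(r),\qquad
r^2H_0=K+G,\qquad G=\tfrac12r^2p_r^2-\kappa(r).
\end{equation}
In particular
\begin{equation}\label{eq:sides}
V_0(a)=0,\qquad V_0\ge0\ \text{ on the rays }\theta=\pm\pi/3 .
\end{equation}

\begin{lemma}\label{lem:twist}
For $0<k<\frac12$ the set $T_k=\{H_0=0,\ K=k\}$ is a Liouville torus,
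which projects onto $\{\kappa(r)\ge k,\ \cos2\theta\ge-k\}$. For some
such $k$ the hypotheses of Theorem~\ref{thm:kam} hold at $T_k$.
\end{lemma}
\begin{proof}
Use the canonical coordinates $s=\log r$, $p_s=rp_r$, in which
$G=\frac12p_s^2-\kappa(e^s)$. By~(\ref{eq:sep}), $T_k$ is the product of
the regular closed curves $K=k$ and $G=-k$, and $r^2dH_0=dK+dG$ on
$T_k$. This proves the first statement. It also shows that there are
analytic action-angle variables near $T_k$, adapted to the two factors,
and that $k$ is a regular parameter on the curve $H_0=0$ in the plane of
the actions.

On the level $H_0=0$, the change of time $d\tau=dt/r^2$ turns the flow
into the product of the flows of $K$ and $G$. Let $\tau_1(k)$ and
$\tau_2(k)$ be their periods. The frequency ratio is not affected by a
change of time, so $\omega_2/\omega_1=\tau_1/\tau_2>0$. As $k\to0$, the
period $\tau_1$ has a finite limit, because $K=0$ is a regular closed
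curve. On the other hand $\tau_2\to\infty$, since the left turning point
of $s$ tends to $-\infty$, the right one is positive, and
$|ds/d\tau|=|p_s|\le1$. Thus $\tau_1/\tau_2$ is not constant, and its
derivative is non-zero for some $k$.
\end{proof}

\subsection{The barrier}

We fix $k$ as in the lemma, choose $0<r_1<1<r_2$ with
$\kappa(r_1),\kappa(r_2)<k$, and put
\[
S=\{r_1\le r\le r_2,\ |\theta|\le\pi/3\}.
\]
The torus $T_k$ projects into the interior of $S$. It separates the
particles near $a$ from those on the two circular sides of $S$, and this
separation persists under perturbation.

\begin{lemma}\label{lem:barrier}
There are numbers $\e_0>0$ and $0<\sigma<\min(1-r_1,r_2-1)$, and a compact
set $B\subset\operatorname{int}S$ disjoint from the disc $|w-a|\le\sigma$,
with the following property. Let $X'\subset S$ be a compact set containing
$B$ in its interior, and let
\[
H(w,p)=\frac{|p-\alpha(w)|^2}{2\lambda(w)^2}+U(w),
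\]
where $\lambda-1$, $\alpha$ and $U-V_0$ are smooth near $X'$ and have
$C^\ell(X')$-norm less than $\e_0$. Then no integral curve of $H$ with
$|H|<\e_0$ projects to a path in $X'$ that joins the circle
$|w-a|=\sigma$ to one of the circles $r=r_1$, $r=r_2$, in either
direction.
\end{lemma}
\begin{proof}
Take a small neighbourhood $\U$ of $T_k$ whose compact closure lies in
the action-angle chart and projects onto a set
$B\subset\operatorname{int}S$. Let $\U'$ be given by
Theorem~\ref{thm:kam}. That theorem applies to $H$ if $\e_0$ is small.
Since $-\cos2\theta=\frac12>k$ at $a$, we can choose $\sigma$ so small
that the disc $|w-a|\le\sigma$ misses $B$ and that $-\cos2\theta>k$ on it.

Suppose that there is an integral curve as in the statement. Along it $p$
is bounded, and therefore $|H_0|\le C\e_0$, with $C$ independent of $H$
and $X'$ as long as $\e_0\le\frac12$. At the end where $|w-a|=\sigma$ we
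have $K\ge-\cos2\theta>k$. At the other end, (\ref{eq:sep}) gives
\[
K\le r_i^2H_0+\kappa(r_i)<k
\]
if $\e_0$ is small. Hence the curve meets the compact set
$\{w\in S,\ K=k,\ |H_0|\le C\e_0\}$. These sets decrease to $T_k$ as
$\e_0\to0$, so they lie in $\U'$ for small $\e_0$. The whole curve then
lies in $\U$ and projects into $B$. This is impossible, since $B$ does
not meet the circles $r=r_i$.
\end{proof}

\section{Confining potentials}\label{sec:conf}

\subsection{Polynomial traps}

\begin{definition}
A complex polynomial $Q$ is a trap with margin $\e\in(0,1]$ if the
following holds. For every smooth function $W$ and vector field $A$ on
the plane with $\|W\|_{C^\ell(D)}+\|A\|_{C^\ell(D)}\le\e$, each trajectory
of $(\re Q+W,A)$ with $|z(0)|\le\e$ and $|\dot z(0)|\le\e$ remains in $D$
for all $t\in\R$.
\end{definition}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:trap}
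For every integer $N\ge1$ there is a trap which is divisible by $z^N$.
\end{lemma}
\begin{proof}
\emph{Step 1: the conformal map.} Introduce the Euclidean coordinate
$\zeta=(w-a)/(ia)$. Since $\re\zeta=r\sin(\theta+\pi/3)$, we have
$\re\zeta>0$ on the sector $\Omega=\{|\theta|<\pi/3\}$. For $\delta>0$ define
\[
\psi(w)=1+\delta\zeta-\frac{\delta^3}{\zeta}.
\]
The difference of two values of $\psi$ is
$\delta(\zeta-\zeta')(1+\delta^2/(\zeta\zeta'))$, and a product of two
numbers with positive real part is never a negative real number. Hence
$\psi$ maps $\Omega$ biholomorphically onto a simply connected domain.

The function $\psi$ vanishes at $w_0=a(1+i\zeta_0)$, where
$\zeta_0\in(0,\delta^3)$ is the positive root of
$\delta\zeta^2+\zeta-\delta^3$. At $\zeta=0$ we have
\[
\frac{dF_0}{d\zeta}=ia\left(\frac1a+\frac2{a^3}\right)
=i\left(1+2e^{2\pi i/3}\right)=-\sqrt3 ,
\]
so that $V_0(w_0)=-\sqrt3\,\zeta_0+O(\zeta_0^2)$. On the compact set
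$S'=\{w\in S:|w-a|\ge\sigma\}$, the functions $\psi$ and
\[
\lambda=|\psi|^{\frac1N-1}\left|1+\frac{\delta^2}{\zeta^2}\right|
\]
tend to $1$, with all derivatives, as $\delta\to0$. We can therefore fix
$\delta$ such that
\begin{gather}
|\psi-1|<\tfrac12\ \text{ on }S',\qquad
\|\lambda-1\|_{C^\ell(S')}<\e_0,\label{eq:delta1}\\
w_0\in\operatorname{int}S,\qquad |w_0-a|<\sigma,\qquad
V_0(w_0)=-4\eta\ \text{ with }0<5\eta<\e_0 .\label{eq:delta2}
\end{gather}

\emph{Step 2: the polynomial.} By~(\ref{eq:sides}) we can choose
$\theta_1<\pi/3$ so close to $\pi/3$ that
\[
X=\{r_1\le r\le r_2,\ |\theta|\le\theta_1\}\subset\Omega
\]
contains $w_0$ and $B$ in its interior, and that $V_0>-\eta$ on the two
straight sides of $X$. We put $X'=X\cap S'$. By Runge's theorem,
$F_0\circ\psi^{-1}$ is a locally uniform limit of polynomials on
$\psi(\Omega)$. Derivatives converge as well, so there is a polynomial
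$q$ with
\begin{equation}\label{eq:runge}
\|\re(q\circ\psi)-V_0\|_{C^\ell(X)}<\eta/4 .
\end{equation}
We put $Q(z)=q(z^N)-q(0)$. The constant does not affect the motion, and
we work with the potential $\re q(z^N)$.

The set $Y=\{z:z^N\in\psi(X)\}$ is compact and contains $0$ in its
interior. The map $w(z)=\psi^{-1}(z^N)$ is holomorphic near $Y$, sends
$0$ to $w_0$ and sends $\partial Y$ into $\partial X$.
By~(\ref{eq:delta1}), the part of $Y$ over $X'$ consists of $N$ disjoint
sheets
\[
z=\chi_j(w)=e^{2\pi ij/N}\psi(w)^{1/N},\qquad j=0,\ldots,N-1,
\]
where the principal root is taken. On each of them
$|\chi_j'|=(\delta/N)\lambda$.

\emph{Step 3: the motion on a sheet.} Choose $\rho$ with
$Y\subset\rho D$, and let $W$ and $A$ have $C^\ell(\rho D)$-norm at most
$\e$. On the $j$-th sheet we use $w$ as a coordinate and $Nt/\delta$ as
time. The trajectories of $(\re q(z^N)+W,A)$ then become those of a
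Hamiltonian $H$ of the form considered in Lemma~\ref{lem:barrier}, with
the above $\lambda$ and with
\[
\alpha=\frac N\delta\,\chi_j^*A,\qquad U=\re(q\circ\psi)+W\circ\chi_j .
\]
Here $A$ is regarded as a 1-form. The value of $H$ is the energy
$E=\frac12|\dot z|^2+\re q(z^N)+W$. In view
of~(\ref{eq:delta1})--(\ref{eq:runge}), the conditions of
Lemma~\ref{lem:barrier} on $\lambda$, $\alpha$ and $U$ hold on all $N$
sheets when $\e$ is small.

\emph{Step 4: trapping.} We have $|\re q(0)+4\eta|<\eta/4$. After
decreasing $\e$, we may assume that $\e<\eta/4$ and that every trajectory
with $|z(0)|,|\dot z(0)|\le\e$ satisfies
\[
z(0)\in\operatorname{int}Y,\qquad |w(z(0))-a|<\sigma,\qquad
-5\eta<E<-3\eta .
\]
Suppose that such a trajectory reaches $\partial Y$ at a first time
$t_1>0$, and write $w(t)=w(z(t))$. By~(\ref{eq:runge}),
\[
V_0(w(t))\le E+\eta/2<-2\eta\qquad(0\le t\le t_1).
\]
So $w(t_1)$ is not on a straight side of $X$. It therefore lies on one of
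the circles $r=r_i$, and $|w(t_1)-a|>\sigma$. Let $t_0$ be the last time
before $t_1$ at which $|w-a|=\sigma$. During $[t_0,t_1]$ the point $w(t)$
stays in $X'$, and $z(t)$ stays on one sheet. Since $|E|<5\eta<\e_0$, this
contradicts Lemma~\ref{lem:barrier}. The same argument applies to
negative times. Hence the trajectory remains in $Y\subset\rho D$.

Finally, the scaling~(\ref{eq:scale}) with $R=\rho$ and $\Lambda=1$ shows
that $Q(\rho z)$ is a trap, with a possibly smaller margin.
\end{proof}

\subsection{Superposition of traps}

Because a trap can vanish to high order, it can be rescaled so as to
dominate a given polynomial far away while being negligible compared
with $M$.

\begin{lemma}\label{lem:rescale}
Let $P$ be a polynomial of degree at most $d$, let $Q$ be a polynomial
divisible by $z^{d+2}$, and let $M$ be a superpolynomial growth function.
Put $\Lambda=R^{d+1}$ and $Q_R(z)=\Lambda Q(z/R)$. Then
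$(\re Q_R)^{R,\Lambda}=\re Q$ and, as $R\to\infty$,
\[
\|(\re P)^{R,\Lambda}\|_{C^\ell(D)}\to0,\qquad
\sup_{z\in\C}\frac{|Q_R(z)|}{M(|z|)}\to0 .
\]
Moreover $Q_R\to0$ with all derivatives, uniformly on compact sets.
\end{lemma}
\begin{proof}
The polynomials $\Lambda^{-1}P(Rz)$ and $Q_R(z)$ have fixed degrees, and
all their coefficients are $O(1/R)$. Each function $|z|^m/M(|z|)$ is
bounded.
\end{proof}

We call a smooth function or vector field on the plane \emph{tempered} if
it and each of its derivatives are bounded by polynomials. We can now
prove the planar result in its strong form. The perturbations in it need
not be small or harmonic.

\begin{theorem}\label{thm:stable}
Let $M$ be a superpolynomial growth function. There is an entire function
$F$ with $|F(z)|\le M(|z|)$ such that $(\re F+W,A)$ is confining for every
tempered function $W$ and every tempered vector field $A$.
\end{theorem}
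\begin{proof}
We define polynomials $F_1,F_2,\ldots$ inductively. Let
$P_j=F_1+\cdots+F_{j-1}$, with $P_1=0$, and let $d_j=\max(j,\deg P_j)$.
By Lemma~\ref{lem:trap} there is a trap $Q_j$, with margin $\e_j$, which
is divisible by $z^{d_j+2}$. We put
\[
F_j(z)=\Lambda_jQ_j(z/R_j),\qquad \Lambda_j=R_j^{d_j+1}.
\]
Using Lemma~\ref{lem:rescale}, we take $R_j$ so large that
\begin{enumerate}
\item[(a)] $R_j\ge j/\e_j$;
\item[(b)] $|F_j(z)|\le2^{-j}M(|z|)$ for all $z$;
\item[(c)] $\|(\re P_j)^{R_j,\Lambda_j}\|_{C^\ell(D)}\le\e_j/4$;
\item[(d)] $\|(\re F_j)^{R_i,\Lambda_i}\|_{C^\ell(D)}\le2^{-j}\e_i/4$ for all $i<j$.
\end{enumerate}
By (b), the series $F=\sum_jF_j$ converges locally uniformly to an entire
function with $|F(z)|\le M(|z|)$. By (c) and (d),
\[
\|(\re F)^{R_j,\Lambda_j}-\re Q_j\|_{C^\ell(D)}\le\e_j/2
\qquad\text{for all }j.
\]

Let $W$ and $A$ be tempered. Their derivatives of order at most $\ell$
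are $O((1+|z|)^m)$ for some $m$. Since $\Lambda_j\ge R_j^{j+1}$, there is
a constant $C$ such that, for all large $j$,
\[
\|W^{R_j,\Lambda_j}\|_{C^\ell(D)}+\|A^{R_j,\Lambda_j}\|_{C^\ell(D)}
\le CR_j^{\,m+\ell-(j+1)/2}\le\frac C{R_j}\le\frac{C\e_j}j\le\frac{\e_j}2 .
\]
For these $j$ the trapping property of $Q_j$ applies to the rescaled
system. Hence every trajectory of $(\re F+W,A)$ with
\[
|z(0)|\le\e_jR_j,\qquad|\dot z(0)|\le\e_j\Lambda_j^{1/2}
\]
satisfies $|z(t)|\le R_j$ for all $t\in\R$. By (a), both bounds on the
initial data are at least $j$. Every compact set of initial data is
therefore covered for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
For $n=2$ take $V=\re F$. For $n\ge3$, apply Theorem~\ref{thm:stable} to
$M/2$ and put
\[
V(x)=\re F(x_1+ix_2)+c\left(x_3^2+\cdots+x_n^2-(n-2)x_1^2\right),
\]
where $c>0$ is so small that $c(n-2)r^2\le M(r)/2$ for all $r$. (A
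quadratic term of this kind provides the axial confinement
in~\cite{Makarov}.) This function is harmonic and $|V(x)|\le M(|x|)$. The
coordinates $x_3,\ldots,x_n$ perform harmonic oscillations. The point
$(x_1,x_2)$ moves in the potential $\re F+W$ with $W=-c(n-2)x_1^2$, which
is confining because $W$ is tempered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Assume (ii). There are an integer $m$ and radii tending to infinity at
which $M(r)\le r^m$. If $V$ is harmonic in $x$ and has growth at most
$M$, the Cauchy estimates on the corresponding balls show that each
$V(\cdot,u)$ is a polynomial of degree at most $m$. If the metric is
complete, Lemmas~\ref{lem:reduction} and~\ref{lem:poly} show that all
these degrees are at most two.

If (ii) fails, then $M$ is superpolynomial. Let $V$ be given by
Theorem~\ref{thm:conf}. The metric~(\ref{eq:pp}) is Ricci-flat. By
Lemma~\ref{lem:reduction} it is complete, and $x$ is bounded along each
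geodesic on which $u$ is not constant. It remains to note that a harmonic
polynomial of degree at most two is not confining. Indeed, its Hessian
has an eigenvalue $-\nu\le0$, and the corresponding coordinate obeys an
equation $\ddot y=\nu y+b$, which has unbounded solutions. So the metric
is not a plane wave.
\end{proof}

The same traps show that confinement is typical. This should be compared
with the abundance of complete profiles found in~\cite{Cairo}.

\begin{theorem}\label{thm:generic}
In the space of harmonic functions on the plane, with the topology of
locally uniform convergence, the confining functions contain a dense
$G_\delta$ set.
\end{theorem}
\begin{proof}
Let $\mathcal G_j$ be the interior of the set of those $V$ for which all
trajectories with $|z(0)|,|\dot z(0)|\le j$ remain in one bounded set.
Let $P$ be a polynomial of degree at most $d$, with $d\ge1$, and let $Q$
be a trap divisible by $z^{d+2}$, with margin $\e$. We use the notation of
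Lemma~\ref{lem:rescale}. For large $R$ we have $\e R\ge j$, and
$V=\re(P+Q_R)$ satisfies
\[
\|V^{R,\Lambda}-\re Q\|_{C^\ell(D)}<\e .
\]
This is an open condition on the harmonic function $V$, so
$V\in\mathcal G_j$. As $R\to\infty$ these functions tend to $\re P$.
Since harmonic polynomials are dense, $\mathcal G_j$ is open and dense.
Every element of $\bigcap_j\mathcal G_j$ is confining, and Baire's theorem
completes the proof.
\end{proof}

\section{Examples}\label{sec:exam}

Throughout this section $V=\re F$, with $F$ as in Theorem~\ref{thm:stable}.

\subsection{Profiles of order zero}
Take $M(r)=\exp(\log^2(2+r))$. Then $F$ is an entire function of order
zero, so the Ehlers--Kundt conjecture fails within every class of finite
order. Furthermore, let $P$ be a harmonic polynomial of degree at least
three. The wave with profile $P$ is incomplete. For every $c>0$, however,
the profile $P+cV=c(V+P/c)$ is confining. Thus an arbitrarily small
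positive multiple of one fixed vacuum wave makes every $u$-independent
polynomial wave complete.

\subsection{Magnetic fields and rotating waves}
A constant magnetic field has a linear vector potential. A charged
particle with potential energy $V$ therefore remains confined when a
constant magnetic field of any strength is added.

The same applies to the $u$-dependent vacuum profile
$V(e^{-i\omega u}z)$, $\omega\in\R$. The substitution $z=e^{i\omega t}\xi$
gives the Lagrangian
\[
\tfrac12|\dot\xi|^2+(i\omega\xi)\cdot\dot\xi+\tfrac12\omega^2|\xi|^2-V(\xi).
\]
The gyroscopic and centrifugal terms are tempered. Hence these rotating
waves are complete, with bounded trajectories, for every angular velocity.

\subsection{Uniformly accelerated waves}
Consider the vacuum profile $V(z-\frac12bu^2)$, with $b\in\C$. In terms of
$\xi=z-\frac12bt^2$ the Lagrangian reads
\[
\tfrac12|\dot\xi|^2-V(\xi)-b\cdot\xi
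+\frac d{dt}\left(t\,b\cdot\xi+\tfrac16|b|^2t^3\right).
\]
It is invariant under time translation up to a total derivative, and its
trajectories are those of $V+W$ with $W=b\cdot\xi$. By
Theorem~\ref{thm:stable} the wave is complete, and every particle stays
at bounded distance from the accelerating centre $\frac12bu^2$.

\end{document}
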